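# Irreducibility and geometric ergodicity of the multivariate COGARCH(1,1) process: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stelzer and Vestweber proved that the multivariate COGARCH(1,1) volatility is geometrically ergodic if it is irreducible and aperiodic and satisfies one of five drift inequalities. They verified irreducibility only for certain compound Poisson noises and left the infinite-activity case open. We give a rank condition that is necessary and sufficient for irreducibility, for every Lévy measure. It reduces to a Kalman condition when the Lévy measure has an absolutely continuous part, and for every non-zero Lévy measure it holds for almost all parameters. We replace the five drift inequalities by one necessary and sufficient condition, which we evaluate exactly in several cases. For subordinated Brownian noise with some finite moment, we show that under the Kalman condition the mere existence of a stationary law implies geometric ergodicity.

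## 1. Introduction

### 1.1 Setting

Let $\mathbb S$ be the space of real symmetric $d\times d$ matrices, $N=d(d+1)/2$ its dimension, and $\mathbb S_+$ the positive semidefinite cone. We write $|\cdot|$ for the Euclidean or Frobenius norm.

Fix real $d\times d$ matrices $A,B$, a matrix $C\succ0$, and a Lévy process $L$ in $\mathbb R^d$ with Lévy measure $\nu$. Put
$$\mathcal Bx=Bx+xB^\top,\qquad \Phi_t=e^{t\mathcal B},$$
$$G_y(x)=A(C+x)^{1/2}yy^\top(C+x)^{1/2}A^\top,\qquad J_y(x)=x+G_y(x).$$
The volatility process of Stelzer [S] started at $x\in\mathbb S_+$ is the unique solution of
$$Y_t=\Phi_tx+\sum_{0<s\le t}\Phi_{t-s}G_{\Delta L_s}(Y_{s-}).\tag{1}$$
It is a Markov process on $\mathbb S_+$, with transition kernels $P^t$.

The process is *$\mu$-irreducible* if $\mu(E)>0$ implies $\int_0^\infty P^t(x,E)\,dt>0$ for all $x$. It is *aperiodic* if some accessible small set $E$ satisfies $P^t(x,E)>0$ for all $x\in E$ and all $t\ge t_0$.

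Let $v_p(x)=(1+\operatorname{tr}x)^p$ for $p>0$. The process is *$v_p$-uniformly ergodic* if it has an invariant probability $\pi$ with $\pi(v_p)<\infty$ and, for some $K,c>0$,
$$\sup_{|g|\le v_p}|P^tg(x)-\pi(g)|\le Ke^{-ct}v_p(x)\qquad(x\in\mathbb S_+,\ t\ge0).$$
Uniqueness of $\pi$, positive Harris recurrence and exponential $\beta$-mixing are standard consequences.

**Standing assumption.** All eigenvalues of $B$ have negative real part. This is necessary for $v_p$-uniform ergodicity, because $Y_t\succeq\Phi_tx$.

We also use the moment condition
$$\int_{|y|>1}|y|^{2p}\,\nu(dy)<\infty.\tag{2}$$

### 1.2 Previous results

For $\eta\succ0$, let $k_A$ and $k_B$ be the maxima of $\operatorname{tr}(A^\top\eta Ax)$ and $\operatorname{tr}(\eta\,\mathcal Bx)$ over $\{x\in\mathbb S_+:\operatorname{tr}(\eta x)=1\}$. Let $\Sigma=\int yy^\top\nu(dy)$.

Stelzer and Vestweber [SV, Theorem 4.3] *assume* that $Y$ is aperiodic and $\mu$-irreducible, with $\operatorname{supp}\mu$ having non-empty interior. They prove $v_p$-uniform ergodicity under (2) and one of the following conditions:

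- (i) $p=1$ and $\eta B+B^\top\eta+\lambda_{\max}(\Sigma)A^\top\eta A\prec0$;
- (ii) $p=1$ and $\eta B+B^\top\eta+\lambda_{\max}(A^\top\eta A)\Sigma\prec0$;
- (iii) $p\le1$, $\int|y|^{2p}d\nu<\infty$ and $pk_B+\int((1+k_A|y|^2)^p-1)\,d\nu<0$;
- (iv) $p\ge1$ and $pk_B+\int(2^{p-1}(1+k_A|y|^2)^p-1)\,d\nu<0$;
- (v) $p\ge1$ and $k_B+\max(2^{p-2},1)\,k_A\int|y|^2(1+k_A|y|^2)^{p-1}d\nu<0$.

They verify irreducibility when $A$ is invertible and $L$ is compound Poisson with a density component that is positive near $0$ [SV, Theorem 5.1, Corollary 5.2]. They leave the infinite-activity case open [SV, Remark 5.3].

To my knowledge these are still the best results for $d\ge2$, and they are the ones used in the estimation theory of [RS]. For $d=1$, sharp stationarity and moment conditions are in [KLM], and geometric ergodicity is in [F].

### 1.3 New results

Let $S=\operatorname{supp}\nu\setminus\{0\}$. For $w=(y_1,\dots,y_n)$ and $s\in(0,\infty)^n$ put
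$$F_w(x,s)=\Phi_{s_n}J_{y_n}\cdots\Phi_{s_1}J_{y_1}(x).$$
The rank condition is:

**(R)** For some $n$, $w\in S^n$ and $s\in(0,\infty)^n$, the Jacobian $\partial_sF_w(0,s)$ has rank $N$.

**Theorem 1.** For every Lévy measure $\nu$ the following are equivalent.

(a) Condition (R) holds.

(b) $Y$ is $\mu$-irreducible for some non-zero measure $\mu$.

(c) $Y$ is aperiodic and irreducible with respect to Lebesgue measure on an open ball. Moreover, for every $R$ and all large $t$, there is a non-zero measure $\mu_{R,t}$ with $P^t(x,\cdot)\ge\mu_{R,t}$ for all $|x|\le R$.

If (R) fails, then for each $t$ the laws $P^t(0,\cdot)$ and $P^t(x,\cdot)$ are mutually singular for almost every $x$.

To make (R) explicit, define for $E\subset\mathbb R^d$
$$\mathcal K(E)=\operatorname{span}\{\mathcal B^k(AC^{1/2}yy^\top C^{1/2}A^\top):y\in E,\ 0\le k<N\}.$$
The *Kalman condition* is $\mathcal K(\mathbb R^d)=\mathbb S$. It does not depend on $C$, and it holds whenever $A$ is invertible.

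**Theorem 2.**

(a) The Kalman condition is necessary for (R). It is also sufficient if no non-zero polynomial vanishes on $S$, in particular if $\nu$ has a non-zero absolutely continuous part.

(b) Let $U$ be the set of limits of $y_k/|y_k|$ along sequences $y_k\to0$ in $S$. If $\mathcal K(U)=\mathbb S$, then (R) holds.

(c) For every $\nu\ne0$ and every $C$, condition (R) holds for all $(A,B)$ outside a closed Lebesgue-null set.

Part (c) applies even when $\nu$ is a single atom. Some condition is nevertheless needed. If $d\ge2$, the matrices $A,B,C$ are diagonal and $L$ has independent components, then $F_w(0,s)$ is diagonal and (R) fails.

Under (2), define
$$a_p(t)=\limsup_{\operatorname{tr}x\to\infty}\frac{P^tv_p(x)}{v_p(x)},\qquad \Lambda(p)=\lim_{t\to\infty}\frac{\log a_p(t)}t.$$
The limit exists by Section 5. Define also
$$\mathcal L_0f(x)=Df(x)\mathcal Bx+\int\big[f(x+Ax^{1/2}yy^\top x^{1/2}A^\top)-f(x)\big]\nu(dy).$$
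Call $\nu$ *isotropic* if it is invariant under the orthogonal group.

**Theorem 3.** Assume (2). Then $Y$ is $v_p$-uniformly ergodic if and only if (R) holds and $\Lambda(p)<0$. Moreover:

(a) For every $\eta\succ0$,
$$\Lambda(p)\le\Psi_\eta(p):=\max_{x\in\mathbb S_+,\ \operatorname{tr}(\eta x)=1}\Big\{p\operatorname{tr}(\eta\,\mathcal Bx)+\int\big[(1+|\eta^{1/2}Ax^{1/2}y|^2)^p-1\big]\nu(dy)\Big\}.$$
Each of (i)–(v) implies $\Psi_\eta(p)<0$.

(b) Let $\nu$ be isotropic, and let $A,B$ be simultaneously diagonalisable over $\mathbb R$, with eigenvalue pairs $(\alpha_i,\beta_i)$. Then, with $y^{(1)}$ the first coordinate of $y$,
$$\Lambda(p)=\max_i\Big\{2p\beta_i+\int\big[(1+\alpha_i^2(y^{(1)})^2)^p-1\big]\nu(dy)\Big\}.$$

(c) Let $\nu$ be isotropic and $p$ an integer. Then $\mathcal L_0$ preserves the homogeneous polynomials of degree $p$ on $\mathbb S$, and $\Lambda(p)$ is the largest real part of its eigenvalues on this finite-dimensional space.

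Theorems 1 and 3 contain [SV, Theorem 4.3]. The equivalence in Theorem 3 is a short consequence of Theorem 1. The next result is a much stronger converse for a standard class of noises.

Call $\nu$ a *Gaussian scale mixture* if $\nu=\int_0^\infty\mathcal N(0,sI)\,\rho(ds)$, where $\rho\ne0$ and $\int(s\wedge1)\rho(ds)<\infty$. This class includes compound Poisson noise with standard normal jumps. It also includes the isotropic variance gamma, normal inverse Gaussian and stable processes.

**Theorem 4.** Let $\nu$ be a Gaussian scale mixture satisfying (2), and assume the Kalman condition.

(a) $Y$ has a stationary law if and only if it is $v_q$-uniformly ergodic for some $q\in(0,p]$.

(b) $Y$ has a stationary law with finite $p$-th moment if and only if $\Lambda(p)<0$, that is, if and only if $Y$ is $v_p$-uniformly ergodic.

**Example.** The simulations in [SV, Example 4.14] use $d=2$, $A=\alpha I$, $B=-0.01I$ and $\nu=\mathcal N(0,I)$. Theorem 3(b) gives
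$$\Lambda(p)=-0.02p+\mathbb E(1+\alpha^2\xi^2)^p-1,\qquad \xi\sim\mathcal N(0,1).$$

For $\alpha=0.14$ we have $\Lambda(1)<0<\Lambda(2)=0.00035248$. So the stationary second moment is infinite.

For $\alpha=0.142$ we have $\Lambda(1)=0.000164>0$. The bound $(1+z)^{1/4}\le1+\frac z4-\frac{3z^2}{32}+\frac{7z^3}{128}$ gives $\Lambda(1/4)<-6\cdot10^{-5}$. So $Y$ is $v_{1/4}$-uniformly ergodic and has infinite stationary mean.

This proves the behaviour conjectured there from simulations.

### 1.4 Sources of ideas

Obtaining a Doeblin condition by varying jump times is a known method. Kulik [K, Theorem 1.3] gives a sufficient condition of this kind for jump equations on $\mathbb R^m$. For randomly switched flows see [BLMZ], and see [BHS] for the use of an equilibrium point. The implication (a)⇒(c) of Theorem 1 is of this type. We prove it directly, using Lipschitz truncation as in [AF]. The necessity of (R) and Theorem 2(a),(b) rest on a separate dichotomy, Lemma 7.

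Theorem 3(c) uses the idea of polynomial processes [CKT]. Theorem 4 is in the spirit of the converse theorem of Bougerol and Picard [BP]. Its proof extends the random-coefficient representation of Gaussian BEKK-ARCH models [PW, MP] to a recursion with unbounded memory.

## 2. Pathwise estimates

Constants $K,K_R$ may change from line to line. Fix $c>0$ with $\|\Phi_t\|\le Ke^{-ct}$.

Choose $C_0$ with $0\prec C_0\preceq C/2$ and $\mathcal BC_0\preceq0$; a small multiple of $\int_0^\infty\Phi_tI\,dt$ will do. Put
$$\Omega=\{x\in\mathbb S:x+C_0\succ0\},\qquad\Omega_R=\Omega\cap\{|x|<R\}.$$
The set $\Omega$ is an open convex neighbourhood of $\mathbb S_+$. It is invariant under each $J_y$. It is invariant under each $\Phi_t$ because $\Phi_tC_0\preceq C_0$.

The map $(x,y)\mapsto G_y(x)$ is real analytic on $\Omega\times\mathbb R^d$, and $|G_y(x)|\le K|y|^2(1+|x|)$. Since $C+x\succeq C/2$ on $\Omega$, the map $G_y$ and its first two derivatives are bounded by $K_R|y|^2$ on $\Omega_R$.

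A *configuration* on $(0,T]$ is a countable set $\omega$ of pairs $(u,y)$ with distinct times $u$, such that the measure $m_\omega=\sum_{(u,y)\in\omega}|y|^2\delta_u$ has finite mass $\|\omega\|$. The jumps of $L$ form a configuration almost surely. Let $\varphi^\omega_t(x)$ be the solution of (1) with jumps $\omega$ and initial value $x\in\Omega$.

**Lemma 5.** For $t\le T$,
$$1+|\varphi_t^\omega(x)|\le K(1+|x|)\prod_{(u,y)\in\omega}(1+K|y|^2).$$
If $\|\omega\|\le R$, $\omega'\subset\omega$ and $x,x'\in\Omega_R$, then
$$|\varphi_t^\omega(x)-\varphi_t^{\omega'}(x')|\le K_R\big(|x-x'|+\|\omega\setminus\omega'\|\big).\tag{3}$$
For such $\omega$, both the supremum and the Lipschitz constant of $\varphi^\omega_t-\Phi_t$ on $\Omega_R$ are at most $K_R\|\omega\|$.

*Proof.* Let $\omega$ be finite. The discrete Gronwall inequality applied to (1) gives the first bound. So the two paths $Y,Y'$ in (3) stay in a bounded set depending only on $R$, and
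$$|Y_t-Y'_t|\le K|x-x'|+K_R\|\omega\setminus\omega'\|+K_R\sum_{(u,y)\in\omega',\,u\le t}|y|^2|Y_{u-}-Y'_{u-}|.$$
Gronwall's inequality gives (3). Inserting these bounds in the sum in (1) gives the last claim.

For infinite $\omega$, take finite subconfigurations increasing to $\omega$. By (3) their solutions converge uniformly. The limit solves (1), and the estimates pass to the limit. ∎

In particular,
$$\sup_{s\le t}v_1(Y_s)\le M_t\,v_1(x),\qquad M_t:=K\prod_{s\le t}(1+K|\Delta L_s|^2).\tag{4}$$
Under (2),
$$\mathbb EM_t^p=K^p\exp\Big(t\int\big((1+K|y|^2)^p-1\big)\nu(dy)\Big)<\infty.$$

Call a map *nonsingular* if preimages of Lebesgue-null sets are null. Compositions of nonsingular maps are nonsingular.

**Lemma 6.** Every $J_y$ and every $\varphi_t^\omega$ is nonsingular on $\Omega$.

*Proof.* Let $y\ne0$. We have $C+J_y(x)=\Pi((C+x)^{1/2})$, where
$$\Pi(X)=X^2+AXyy^\top XA^\top$$
is a polynomial map of $\mathbb S$. Put $e=y/|y|$ and $X_\varepsilon=I-(1-\varepsilon)ee^\top$. Then
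$$D\Pi(X_\varepsilon)H=X_\varepsilon H+HX_\varepsilon+\varepsilon A(Hyy^\top+yy^\top H)A^\top.$$
At $\varepsilon=0$ this operator is self-adjoint and positive semidefinite, with kernel $\mathbb R\,ee^\top$. Let $c_1>0$ be the product of its non-zero eigenvalues. Then
$$\det D\Pi(X_\varepsilon)=c_1\langle ee^\top,D\Pi(X_\varepsilon)ee^\top\rangle+O(\varepsilon^2)=2c_1\varepsilon\big(1+(e^\top Ay)^2\big)+O(\varepsilon^2).$$
So the polynomial $\det D\Pi$ is not identically zero. The square root is a diffeomorphism of the positive definite cone. Hence $J_y$ is a local diffeomorphism outside a closed null set, and is therefore nonsingular.

Now fix $\omega$ and $R$. Paths started in $\Omega_R$ stay in some $\Omega_{R'}$. Partition $(0,t]$ into finitely many points and open intervals, each interval having small $m_\omega$-mass. If these masses are small enough, the last claim of Lemma 5 shows that the flow across each interval is bi-Lipschitz on $\Omega_{R'}$. The flow across each point is the identity or some $J_y$. So $\varphi_t^\omega$ is nonsingular on $\Omega_R$, for every $R$. ∎

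## 3. A dichotomy, and the proof of Theorem 2

Let $\mathcal R\subset\mathbb S_+$ consist of $0$ and all points $F_w(0,s)$ with $n\ge1$, $w\in S^n$, $s\in(0,\infty)^n$. In the next lemma, $S$ may be any subset of $\mathbb R^d$.

**Lemma 7.** If (R) fails, then some non-zero real analytic function on $\Omega$ vanishes on $\mathcal R$.

*Proof.* We may assume $S\ne\emptyset$. Let $r<N$ be the largest rank of any $\partial_sF_w(0,s)$, attained at $(w,s^0)$. Suppose that no non-zero analytic function vanishes on $\mathcal R$. Consider the matrix
$$\mathcal M(x,s)=\big[\ \partial_xF_w(x,s)\,\mathcal Bx\ \big|\ \partial_sF_w(x,s)\ \big].$$

If $x=F_{w'}(0,s')$, then $\mathcal Bx$ is the derivative of $x$ with respect to the last entry of $s'$. So the columns of $\mathcal M(x,s)$ are columns of the Jacobian for the concatenated word $w'w$, and $\operatorname{rank}\mathcal M(x,s)\le r$. The same bound holds at $x=0$. Thus all minors of size $r+1$ vanish on $\mathcal R$. By our supposition they vanish on $\Omega$, so
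$$\operatorname{rank}\mathcal M(x,s)\le r\quad\text{for all }x\in\Omega\text{ and all }s.\tag{5}$$

Choose $r$ coordinates $\sigma$ of $s$, and freeze the others at their values in $s^0$. Write the resulting map as $F(x,\sigma)$. We can make this choice, and choose a linear map $\ell:\mathbb S\to\mathbb R^r$, so that $\ell\,\partial_\sigma F(0,\sigma^0)$ is invertible.

By the implicit function theorem, the equation $\ell F(x,\sigma)=u$ has a unique smooth local solution $\sigma(x,u)$ for $(x,u)$ near $(0,\ell F(0,\sigma^0))$. Put $H(x,u)=F(x,\sigma(x,u))$.

The vector $\partial_xH(x,u)\mathcal Bx$ lies in the column space of $\mathcal M$. By (5), this space equals the range of $\partial_\sigma F$, on which $\ell$ is injective. Since $\ell H(x,u)=u$, the map $\ell$ annihilates this vector. Hence
$$\partial_xH(x,u)\mathcal Bx=0.$$
For small $x$, the orbit $\Phi_tx$ stays small and tends to $0$. Therefore $H(x,u)=H(0,u)$, and so
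$$F(x,\sigma^0)=H\big(0,\ell F(x,\sigma^0)\big)\quad\text{for all small }x.$$
Thus $F_w(\cdot,s^0)$ maps a neighbourhood of $0$ into a smooth image of an open subset of $\mathbb R^r$. That image is null, which contradicts Lemma 6. ∎

**Proof of Theorem 2(a).** The space $\mathcal K(\mathbb R^d)$ is invariant under $\Phi_t$ and contains every $G_y(x)$. So $F_w(0,\cdot)$ takes its values there, which proves necessity.

Assume the Kalman condition. Then $\mathbb S$ has a basis of the form $\Phi_{\tau_i}(Au_iu_i^\top A^\top)$, $1\le i\le N$. After a small perturbation and relabelling, $\tau_1>\dots>\tau_N>0$.

Suppose for the moment that all jump vectors are allowed. Let the $i$-th jump occur at time $\tau_i$ before the end, with $y_i=c_i(C+\xi_i)^{-1/2}u_i$, where $\xi_i$ is the state just before that jump. We reach every point $\sum_ic_i^2\Phi_{\tau_i}(Au_iu_i^\top A^\top)$. These points cover an open set.

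By Lemma 7 with $\mathbb R^d$ in place of $S$, there are $n$, $s$ and an $N\times N$ minor $\Delta(w)$ of $\partial_sF_w(0,s)$ that is not identically zero on $(\mathbb R^d)^n$. The function $\Delta$ is analytic. It is also semialgebraic, because for fixed $s$ it is built from linear maps, products, the matrix square root and its derivative.

So the zero set of $\Delta$ is semialgebraic with empty interior, and hence lies in the zero set of a non-zero polynomial. By the hypothesis on $S$, applied to one block of variables at a time, no non-zero polynomial vanishes on $S^n$. Hence $\Delta(w)\neq0$ for some $w\in S^n$. ∎

**Proof of Theorem 2(b).** The closure $\overline{\mathcal R}$ is invariant under $\Phi_t$ and under $J_y$ for $y\in S$. Let $\mathcal I$ be the space of analytic functions on $\Omega$ that vanish on $\overline{\mathcal R}$. The analytic vector fields $X$ with $X\mathcal I\subset\mathcal I$ form a Lie algebra.

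This algebra contains $x\mapsto\mathcal Bx$. It also contains $G_u$ for $u\in U$, since for $f\in\mathcal I$ and $x\in\overline{\mathcal R}$,
$$Df(x)G_u(x)=\lim_k|y_k|^{-2}\big(f(J_{y_k}x)-f(x)\big)=0.$$
The bracket of $x\mapsto\mathcal Bx$ with $X$ has value $\pm\mathcal BX(0)$ at $0$. So the values at $0$ of fields in the algebra include $\mathcal K(U)=\mathbb S$.

Suppose $\mathcal I\neq\{0\}$. Take a non-zero $f\in\mathcal I$ with the least order of vanishing $m$ at $0$; then $m\ge1$. The leading homogeneous part of $f$ has a non-zero derivative in some direction $X(0)$. Then $Xf\in\mathcal I$ has order $m-1$, a contradiction. So $\mathcal I=\{0\}$, and Lemma 7 gives (R). ∎

**Proof of Theorem 2(c).** Fix $y\in S$. Take $w=(y,\dots,y)$ and $s=(1,\dots,1)$, both of length $N$. The function $\Delta(A,B)=\det\partial_sF_w(0,s)$ is analytic on the space of all pairs of matrices. It suffices to show that it is not identically zero.

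Take $B=\operatorname{diag}(\beta_i)$ with $\beta_i=-3^i$. Take $A=\alpha A_0$, where $A_0C^{1/2}y=\mathbf 1=(1,\dots,1)^\top$. As $\alpha\to0$,
$$F_w(0,s)=\alpha^2\sum_i\Phi_{s_i+\dots+s_N}(\mathbf 1\mathbf 1^\top)+O(\alpha^4),$$
and by analyticity this expansion can be differentiated in $s$. Hence
$$\Delta=\pm\alpha^{2N}\det\big[\mathcal B\Phi_k(\mathbf 1\mathbf 1^\top)\big]_{k=1}^N+O(\alpha^{2N+2}).$$
The last determinant is a non-zero multiple of the Vandermonde determinant of the distinct numbers $e^{\beta_i+\beta_j}$, $i\le j$. ∎

## 4. Proof of Theorem 1

In the infinite-activity case, $Y_T$ need not be continuous in the time of a large jump, because that jump changes places with a dense set of small jumps. We show that $Y_T$ is still Lipschitz in the large-jump times outside a set of small measure.

**Proposition 8.** Assume (R). There is an open ball $O\subset\mathbb S_+$ with the following property. For all $\varepsilon,R>0$ and all sufficiently large $t$, there is $\gamma>0$ such that
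$$P^t(x,E)\ge\gamma\,(\operatorname{Leb}(E)-\varepsilon)$$
for all $x\in\mathbb S_+$ with $|x|\le R$ and all Borel sets $E\subset O$.

*Proof.* **Step 1: the unperturbed map.** Take $w=(y_1,\dots,y_n)$ and $s$ from (R). Put
$$T=1+\sum_i s_i,\qquad \tau_i^0=T-(s_i+\dots+s_n).$$
For $\tau$ near $\tau^0$, let $\Gamma_0(\tau)$ be the state at time $T$ of the path from $0$ with jumps $(\tau_i,y_i)$. The path rests at $0$ until time $\tau_1$. So $\Gamma_0$ is $F_w(0,\cdot)$ composed with an affine bijection, and it is a submersion at $\tau^0$.

Choose a linear map $\ell:\mathbb R^n\to\mathbb R^{n-N}$ such that $\widetilde\Gamma_0=(\Gamma_0,\ell)$ has invertible derivative $\mathsf M$ at $\tau^0$. Use the supremum norm on $\mathbb R^n$. Let $Q$ be a closed cube with centre $\tau^0$ and radius $r$. Take $r$ so small that the sides of $Q$ are disjoint subintervals of $(0,T)$ and $\mathsf M^{-1}\widetilde\Gamma_0-\mathrm{id}$ is $\frac14$-Lipschitz on $Q$.

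**Step 2: perturbation.** Let $\delta\le1$. Take $x\in\mathbb S_+$, vectors $y_i'$ and a configuration $\omega$ with
$$|x|\le\delta,\qquad|y_i'-y_i|\le\delta,\qquad\|\omega\|\le\delta.$$
In Steps 2 and 3, constants do not depend on these data or on $\delta$.

For $\tau\in Q$ with no coordinate equal to a time of $\omega$, let $\Gamma(\tau)$ be the state at time $T$ of the path from $x$ with jumps $\omega\cup\{(\tau_i,y_i')\}_i$. Put $\Delta=\Gamma-\Gamma_0$. We claim that
$$|\Delta(\tau)|\le K\delta,\qquad|\Delta(\tau)-\Delta(\tau')|\le K\delta|\tau-\tau'|_\infty+K\sum_im_\omega\big([\tau_i\wedge\tau_i',\tau_i\vee\tau_i']\big).\tag{6}$$

By (3) it suffices to treat finite $\omega$. The path is then a composition of the $n$ maps $J_{y_i'}$ and $n+1$ flows driven by $\omega$. By Lemma 5, on bounded sets each factor is within $K\delta$ in $C^1$ of the corresponding unperturbed factor $J_{y_i}$ or $\Phi_u$. The unperturbed factors are bounded in $C^2$. This gives the first bound in (6).

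Let $\xi_i$ be the state just before $\tau_i$. Let $\Theta_i$ be the derivative of the flow from just after $\tau_i$ to $T$. By the same comparison, $\xi_i$ and $\Theta_i$ are within $K\delta$ of their unperturbed values. While $\tau_i$ moves between times of $\omega$,
$$\partial_{\tau_i}\Gamma=\Theta_i\big[DJ_{y_i'}(\xi_i)\mathcal B\xi_i-\mathcal BJ_{y_i'}(\xi_i)\big].$$
The same formula holds for $\Gamma_0$, so $|\partial_{\tau_i}\Delta|\le K\delta$.

When $\tau_i$ crosses the time of a point $(u,y)\in\omega$, the factors $J_yJ_{y_i'}$ and $J_{y_i'}J_y$ are exchanged. Both are within $K|y|^2$ of $J_{y_i'}$, so $\Gamma$ jumps by at most $K|y|^2$. Moving one coordinate at a time proves (6).

**Step 3: Lipschitz truncation.** Put
$$m^*(u)=\sup_{h>0}\frac{m_\omega([u-h,u+h])}{h},\qquad Q_\omega=\{\tau\in Q:m^*(\tau_i)\le\sqrt\delta\ \text{ for all }i\}.$$
The Hardy–Littlewood maximal inequality for measures gives $\operatorname{Leb}(Q\setminus Q_\omega)\le K\sqrt\delta$. Since $m^*=\infty$ at the atoms of $m_\omega$, the map $\Delta$ is defined on $Q_\omega$. By (6) it is $K\sqrt\delta$-Lipschitz there.

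So for small $\delta$, the map $\mathsf M^{-1}(\Delta,0)$ is $\frac14$-Lipschitz and bounded by $r/4$ on $Q_\omega$. Extend each coordinate by McShane's formula and truncate at $\pm r/4$. This gives a map $e:Q\to\mathbb R^n$ with the same two bounds. Put
$$\widetilde\Gamma=\widetilde\Gamma_0+\mathsf Me,\qquad h(\tau)=\tau^0+\mathsf M^{-1}\big(\widetilde\Gamma(\tau)-\widetilde\Gamma_0(\tau^0)\big).$$
Then $h-\mathrm{id}$ is $\frac12$-Lipschitz and $|h(\tau^0)-\tau^0|_\infty\le r/4$. If $|z-\tau^0|_\infty\le r/4$, the map $\tau\mapsto z+\tau-h(\tau)$ is a contraction of $Q$ into itself. Hence $z\in h(Q)$.

It follows that $\widetilde\Gamma(Q)$ contains a fixed product of open balls $O\times O'\subset\mathbb S\times\mathbb R^{n-N}$. The Lipschitz constant of $\widetilde\Gamma$ is uniformly bounded, so $\widetilde\Gamma$ increases volumes by at most a fixed factor. Also $\widetilde\Gamma=(\Gamma,\ell)$ on $Q_\omega$. Considering the preimage of $E\times O'$, we obtain a constant $\kappa>0$ with
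$$\operatorname{Leb}\{\tau\in Q:\Gamma(\tau)\in E\}\ge\kappa\operatorname{Leb}(E)-K\sqrt\delta\qquad(E\subset O).\tag{7}$$
Since $\Gamma$ takes values in $\mathbb S_+$, letting $\delta\to0$ shows that the open set $O\setminus\mathbb S_+$ is null, and hence empty.

**Step 4: probabilities.** Choose $\delta<\min_i|y_i|/2$ so small that (7) holds with $K\sqrt\delta\le\kappa\varepsilon$. Choose $0<\theta<\min_i|y_i|/2$ with $T\int_{|y|\le\theta}|y|^2d\nu\le\delta/2$.

By Markov's inequality, with probability at least $1/2$ the jumps of size at most $\theta$ form a configuration $\omega$ with $\|\omega\|\le\delta$. The larger jumps are independent of these. On the event that there are exactly $n$ larger jumps, their ordered times and marks have law
$$e^{-T\nu(|y|>\theta)}\,d\tau\,\nu(dy_1')\cdots\nu(dy_n').$$
So (7) gives, for $|x|\le\delta$,
$$P^T(x,E)\ge\frac\kappa2\,e^{-T\nu(|y|>\theta)}\prod_i\nu\{y:|y-y_i|\le\delta\}\cdot(\operatorname{Leb}(E)-\varepsilon).$$
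The product is positive because $y_i\in S$.

The same splitting, now with no large jumps, shows that the configuration of all jumps in a given bounded interval has arbitrarily small mass with positive probability. By Lemma 5,
$$\inf_{|x|\le R}P^u(x,\{|\cdot|\le\delta\})>0\quad\text{whenever }R\|\Phi_u\|\le\delta/2.$$
The Markov property, with $t=u+T$, finishes the proof. ∎

**Proof of Theorem 1.** (a)⇒(c). By Proposition 8, if $E\subset O$ has positive measure, then for each $x$ we have $P^t(x,E)>0$ for all large $t$. So $Y$ and the chain $P^1$ are irreducible with respect to Lebesgue measure on $O$.

By [MT, Theorem 5.2.2], every accessible set of an irreducible chain contains an accessible small set. So there is $E_1\subset O$ that the chain reaches from every point with positive probability, and on which $P^m(x,\cdot)\ge\mu_1$ for some $m$ and some $\mu_1\neq0$.

Hence there are $k$, $\beta>0$ and a set $E\subset O$ of positive measure with $P^k(\cdot,E_1)\ge\beta$ on $E$. Proposition 8 with $\varepsilon=\operatorname{Leb}(E)/2$ gives, for every $R$,
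$$\inf_{|x|\le R}P^t(x,E_1)>0\quad\text{for all large }t.$$
This gives aperiodicity. After a further time $m$ it gives the minorisation in (c).

(c)⇒(b) is trivial.

(b)⇒(a). Suppose (R) fails. By Lemma 7, the set $Z=\overline{\mathcal R}$ is null. Approximating by finite configurations as in Lemma 5 gives $P^t(0,Z)=1$. By Lemma 6,
$$\int_{\mathbb S_+}P^t(x,Z)\,dx=\mathbb E\operatorname{Leb}\{x\in\mathbb S_+:\varphi_t^\omega(x)\in Z\}=0.$$
This proves the last assertion of the theorem.

If $Y$ were $\mu$-irreducible, starting at $0$ would force $\mu(Z^c)=0$, and hence $\mu(Z)>0$. Then $\int_0^\infty P^t(x,Z)\,dt>0$ for every $x$. By Fubini's theorem this contradicts the last display. ∎

## 5. Proof of Theorem 3

By (4), $P^tv_p\le(\mathbb EM_t^p)\,v_p$. So for each $a>a_p(t)$ there is $b$ with $P^tv_p\le av_p+b$. It follows that $a_p$ is locally bounded and submultiplicative. Hence $\Lambda(p)$ exists and equals $\inf_{t>0}t^{-1}\log a_p(t)$.

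**The equivalence.** Suppose $Y$ is $v_p$-uniformly ergodic. Then it is $\pi$-irreducible, so (R) holds by Theorem 1. Also $P^tv_p\le\pi(v_p)+Ke^{-c't}v_p$ for some $c'>0$, so $\Lambda(p)<0$.

For the converse we use Harris' theorem in the following form [HM].

> Let $P$ be a Markov kernel and $v\ge1$, with $Pv\le\gamma v+b'$ and $\gamma<1$. Suppose that $P(x,\cdot)$ dominates a fixed non-zero measure for all $x$ with $v(x)\le R$, where $R>2b'/(1-\gamma)$. Then $P$ has a unique invariant probability $\pi$. Moreover $\pi(v)<\infty$, and $\sup_{|g|\le v}|P^ng-\pi(g)|\le K\bar\gamma^nv$ for some $\bar\gamma<1$.

Assume (R) and $\Lambda(p)<0$. Choose $h>0$ and $b\ge1$ with $P^hv_p\le v_p/2+b$. Then $P^{kh}v_p\le v_p/2+2b$ for all $k\ge1$. By Theorem 1(c), for large $k$ the kernel $P^{kh}$ satisfies the minorisation on $\{v_p\le9b\}$. So Harris' theorem applies to $P^{kh}$.

Each $\pi P^s$ is also invariant for $P^{kh}$, so it equals $\pi$. The bound $P^sv_p\le Kv_p$ for $s\le kh$ extends the convergence to all times.

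**The generator.** Write $V=C+x$ and $g(x)=f(V)$. The generator of $Y$ is
$$\mathcal Lg(x)=\mathcal L_0f(V)-Df(V)\,\mathcal BC.\tag{8}$$
Each function $g$ used below is $C^1$ and satisfies $|g(x)|+|Dg(x)\mathcal Bx|\le Kv_p(x)$ and
$$|g(J_yx)-g(x)|\le Kv_p(x)\big(|y|^2\mathbb 1_{|y|\le1}+|y|^{2p}\mathbb 1_{|y|>1}\big).$$
The paths of $Y$ have finite variation. So the change-of-variables formula, the compensation formula and (4) give
$$P^tg=g+\int_0^tP^s\mathcal Lg\,ds.\tag{9}$$

**(a)** Take $f(V)=\operatorname{tr}(\eta V)^p$. By homogeneity, $\mathcal L_0f\le\Psi_\eta(p)f$. The last term in (8) is $O(f^{(p-1)/p})$, and $f(V)\ge f(C)>0$. So for each $\varepsilon>0$ that term is at most $\varepsilon g+b$ in absolute value, for some $b$.

By (9), $P^tg\le e^{(\Psi_\eta(p)+\varepsilon)t}g+b_t$ for some constant $b_t$. Since $g$ is comparable to $v_p$, we get $\Lambda(p)\le\Psi_\eta(p)$.

To compare with (i)–(v), put $H=x^{1/2}A^\top\eta Ax^{1/2}$. For $p=1$, the integral in $\Psi_\eta$ equals $\operatorname{tr}(H\Sigma)$. This is at most $\lambda_{\max}(\Sigma)\operatorname{tr}(A^\top\eta Ax)$, and also at most $\lambda_{\max}(A^\top\eta A)\operatorname{tr}(\Sigma x)$. So (i) and (ii) each imply $\Psi_\eta(1)<0$.

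For general $p$ we have $y^\top Hy\le k_A|y|^2$, so
$$\Psi_\eta(p)\le pk_B+\int\big((1+k_A|y|^2)^p-1\big)\,d\nu.$$
This covers (iii) and (iv). It covers (v) because $(1+z)^p-1\le pz(1+z)^{p-1}$ for $p\ge1$ and $z\ge0$.

**(b)** Take a basis $u_1,\dots,u_d$ with $A^\top u_i=\alpha_iu_i$ and $B^\top u_i=\beta_iu_i$. Put $f_i(V)=(u_i^\top Vu_i)^p$ and $g_i(x)=f_i(C+x)$. Let $\psi_i$ be the expression in braces in (b).

By isotropy, $u_i^\top V^{1/2}y$ and $|V^{1/2}u_i|\,y^{(1)}$ have the same distribution under $\nu$. So $\mathcal L_0f_i=\psi_if_i$. As in (a), $|\mathcal Lg_i-\psi_ig_i|\le\varepsilon g_i+b$, and (9) gives
$$e^{(\psi_i-\varepsilon)t}g_i-b_t\le P^tg_i\le e^{(\psi_i+\varepsilon)t}g_i+b_t.$$
The sum $\sum_ig_i$ is comparable to $v_p$. The upper bounds give $\Lambda(p)\le\max_i\psi_i$. The lower bounds, evaluated at $x=RI$ with $R\to\infty$, give the reverse inequality.

**(c)** Let $1\le j\le p$. By isotropy, the moments of order $2j$ of $V^{1/2}y$ under $\nu$ are a constant multiple of those of $\mathcal N(0,V)$. They are therefore homogeneous polynomials of degree $j$ in $V$. So $\mathcal L_0$ preserves the homogeneous polynomials of each degree up to $p$. The last term in (8) lowers the degree.

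By (9), $P^t=e^{t\mathcal L}$ on polynomials of degree at most $p$, and it acts on their parts of degree $p$ as $e^{t\mathcal L_0}$. In particular, $e^{t\mathcal L_0}$ preserves non-negativity on $\mathbb S_+$, and
$$a_p(t)=\max_{x\in\mathbb S_+,\ \operatorname{tr}x=1}\big(e^{t\mathcal L_0}\operatorname{tr}^p\big)(x).$$
By positivity, this is the operator norm of $e^{t\mathcal L_0}$ for the supremum norm on $\{x\in\mathbb S_+:\operatorname{tr}x=1\}$. The spectral radius formula finishes the proof. ∎

## 6. Proof of Theorem 4

Condition (R) holds by Theorem 2(a). By Theorem 3, it remains to prove two implications:

- If there is a stationary law $\pi$ with $\pi(v_p)<\infty$, then $\Lambda(p)<0$.
- If there is any stationary law $\pi$, then $\Lambda(q)<0$ for some $q\in(0,p]$.

### 6.1 Truncation

The jumps of $L$ can be written as $\sqrt{s_i}\,\zeta_i$, where $(\tau_i,s_i)$ is a Poisson process with intensity $dt\,\rho(ds)$ and the $\zeta_i$ are independent standard normal vectors. Keep only the jumps with $s_i>1/m$, and let $P_m^t$ be the kernels of the resulting process.

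The bound (4) holds for all these processes with the same $M_t$. By (3) and dominated convergence,
$$P_m^tg(x)\to P^tg(x)\quad\text{for continuous }g\text{ with }|g|\le v_p.\tag{10}$$
We now work with a fixed $m$ and obtain bounds that are uniform in $m$.

### 6.2 A conditionally Gaussian representation

Extend the truncated Poisson process $(\tau_i,s_i)$ to all real times. Take independent variables $h_i\sim\mathcal N(0,I_d)$, and $g_{ij}\sim\mathcal N(0,1)$ for $\tau_j<\tau_i$. For $\tau_i>0$ define
$$z_i=\sqrt{s_i}\,A\Big[(C+\Phi_{\tau_i}x)^{1/2}h_i+\sum_{0<\tau_j<\tau_i}g_{ij}\,e^{(\tau_i-\tau_j)B}z_j\Big],$$
$$Y_t=\Phi_tx+\sum_{0<\tau_i\le t}\Phi_{t-\tau_i}(z_iz_i^\top).$$
Given $(\tau_i,s_i)$ and all variables attached to earlier jumps, the bracket has law $\mathcal N(0,C+Y_{\tau_i-})$. So $Y$ is a Markov process with kernels $P_m^t$, with respect to the filtration generated by the variables attached to jumps up to time $t$.

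Let $\mathcal G$ be generated by all $\tau_i,s_i,g_{ij}$. Given $\mathcal G$, the recursion is linear in the inputs $(C+\Phi_{\tau_i}x)^{1/2}h_i$. So the vector $Z_t=(e^{(t-\tau_j)B}z_j)_{0<\tau_j\le t}$ has the form
$$Z_t=\sum_{0<\tau_i\le t}T_{i,t}(C+\Phi_{\tau_i}x)^{1/2}h_i,$$
where the matrix $T_{i,t}$ is the response at time $t$ to an input at jump $i$ alone. Thus $\operatorname{tr}Y_t=\operatorname{tr}\Phi_tx+|Z_t|^2$, and $Z_t$ is centred Gaussian given $\mathcal G$.

The number $\xi_{i,t}=|T_{i,t}|^2$ depends only on the jumps in $[\tau_i,t]$ and on the variables $g_{jk}$ linking pairs of them. So it can be defined in the same way when $\tau_i\le0$. For integers $l<n$ put
$$W_{l,n}=1+\sum_{l<\tau_i\le n}\xi_{i,n},\qquad X_{l,n}=e^{-c(n-l)}+\sum_{l<\tau_i\le n}e^{-c(\tau_i-l)}\xi_{i,n}.$$
These variables are $\mathcal G$-measurable and do not depend on $x$. They depend only on the data in $(l,n]$, and their joint law is invariant under integer shifts.

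We have
$$\mathbb E[|Z_n|^2\mid\mathcal G]=\sum_{0<\tau_i\le n}\operatorname{tr}\big(T_{i,n}(C+\Phi_{\tau_i}x)T_{i,n}^\top\big).$$
So there is $K_0\ge1$, depending only on $B$ and $C$, such that
$$K_0^{-1}W_{0,n}\le\mathbb E[v_1(Y_n)\mid\mathcal G]\le K_0\big(X_{0,n}v_1(x)+W_{0,n}\big).\tag{11}$$
Summing geometric series, and enlarging $K_0$ if necessary, gives
$$\sum_{l=0}^{n-1}X_{l,n}\le K_0W_{0,n}.\tag{12}$$

Let $Q=a+|Z|^2$, with $a>0$ and $Z$ centred Gaussian. Diagonalising the covariance and using the Minkowski or Jensen inequality gives $\mathbb EQ^p\le K_p(\mathbb EQ)^p$ and $\mathbb EQ^2\le3(\mathbb EQ)^2$. The Paley–Zygmund inequality then gives $\mathbb P(Q>\mathbb EQ/2)\ge1/12$.

Apply these facts conditionally on $\mathcal G$ and use (11). For every $x$ and $R$ we get
$$\mathbb P(W_{0,n}>2K_0R)\le12\,P_m^n(x,\{v_1>R\}),\qquad\mathbb EW_{0,n}^p\le KP_m^nv_p(x),\tag{13}$$
$$P_m^nv_p(x)\le K\big(v_p(x)\,\mathbb EX_{0,n}^p+P_m^nv_p(0)\big).\tag{14}$$
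Here $K$ does not depend on $m$, $n$ or $x$.

### 6.3 Proof of (b)

Suppose $\pi$ is stationary and $\pi(v_p)<\infty$. Any $n$ non-negative numbers satisfy
$$\frac1n\sum_l c_l^p\le n^{-(p\wedge1)}\Big(\sum_l c_l\Big)^p.$$
Apply this to (12), and note that $X_{l,n}$ has the law of $X_{0,n-l}$. Integrate the second bound in (13) against $\pi$. We find $k\in\{1,\dots,n\}$ with
$$\mathbb EX_{0,k}^p\le Kn^{-(p\wedge1)}\,\pi(P_m^nv_p).$$

Insert this in (14) at time $k$. Let $m\to\infty$ along a subsequence on which $k$ is constant. By (10) and dominated convergence,
$$P^kv_p(x)\le Kn^{-(p\wedge1)}\pi(v_p)\,v_p(x)+KP^kv_p(0).$$
For large $n$ this gives $a_p(k)<1$. Hence $\Lambda(p)<0$. ∎

### 6.4 Proof of (a)

Let $\pi$ be stationary. We may decrease $p$ so that $p\le1$. Fix $\kappa$ with $\mathbb EM_k^p\le e^{\kappa kp}$ for all $k\ge1$. Put
$$\varepsilon=\frac1{eK_0},\qquad\sigma_l=\inf\{k\ge1:X_{l,l+k}\le\varepsilon\}.$$

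**Step 1: a counting argument.** This step is a finite form of Kac's return-time lemma. Choose $R$ with $\pi(v_1\ge R)<1/24$, and fix $n$. By (10) and (13), for all large $m$,
$$\mathbb P(W_{0,n}\le2K_0R)\ge1/2.$$

Call $l\in\{0,\dots,n\}$ *marked* if $W_{l-n,l}\le2K_0R$ and $l+\sigma_l>n$. These two events are independent, since they concern disjoint time intervals.

Let $l^*$ be the largest marked index, if there is one. Every other marked $l$ satisfies $l^*-n\le l<l^*$ and $X_{l,l^*}>\varepsilon$. By (12), shifted in time, the number of marked indices is at most $1+2K_0^2R/\varepsilon$. Taking expectations gives
$$\sum_{k=0}^n\mathbb P(\sigma_0>k)\le2+4K_0^2R/\varepsilon.$$

The right side does not depend on $n$, and the harmonic series diverges. So, given $\delta_0>0$, we can fix $n$ such that for each large $m$ some $k\in\{1,\dots,n\}$ satisfies $k\,\mathbb P(\sigma_0>k)\le\delta_0$.

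Pass to a subsequence of $m$ on which $k$ is constant and $\delta_m:=\mathbb P(\sigma_0>k)$ converges to some $\delta$. Then $\delta\le k\delta\le\delta_0$.

**Step 2: contraction at a bounded stopping time.** Let $\sigma=\sigma_0\wedge k$ and $0<q<p$. The stopping time $\sigma_0$ is $\mathcal G$-measurable. On $\{\sigma_0\le k\}$, Jensen's inequality and (11) give
$$\mathbb E[v_q(Y_\sigma)\mid\mathcal G]\le e^{-q}v_q(x)+(K_0W_{0,\sigma})^q.$$
On the complement, Hölder's inequality and (4) give
$$\mathbb E[v_q(Y_k);\sigma_0>k]\le\delta_m^{1-q/p}e^{\kappa kq}v_q(x).$$
By (13) and (4), $\sum_{j\le k}\mathbb EW_{0,j}^q$ is bounded uniformly in $m$. Hence
$$\mathbb Ev_q(Y_\sigma)\le\vartheta(q,\delta_m)\,v_q(x)+b,\qquad\vartheta(q,\delta):=(1-\delta)e^{-q}+\delta^{1-q/p}e^{\kappa kq},$$
with $b$ independent of $m$ and $x$.

We have $\vartheta(0,\delta)=1$ and
$$\partial_q\vartheta(0,\delta)=-(1-\delta)+\kappa k\delta+p^{-1}\delta\log(1/\delta),$$
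where the last term is read as $0$ if $\delta=0$. This derivative is negative if $\delta_0$ was chosen small enough, depending only on $\kappa$ and $p$.

So there are $q\in(0,p)$ and $\theta\in(0,1)$ such that, for all large $m$ in the subsequence,
$$\mathbb Ev_q(Y_\sigma)\le\theta v_q(x)+b\quad\text{for all }x.$$

**Step 3: iteration.** At time $\sigma$, restart the construction of Section 6.2 from the state $Y_\sigma$ with fresh variables, and repeat. By the Markov property this gives a process with kernels $P_m^t$. It comes with stopping times $0=T_0<T_1<\cdots$ satisfying $1\le T_{j+1}-T_j\le k$ and
$$\mathbb Ev_q(Y_{T_j})\le\theta^jv_q(x)+\frac b{1-\theta}.$$

If $T_j\le t<T_{j+1}$, then $t/k-1<j\le t$. Applying (4) on each interval $[T_j,T_j+k]$ gives
$$P_m^tv_q(x)\le e^{\kappa kq}\sum_{t/k-1<j\le t}\mathbb Ev_q(Y_{T_j})\le K\big(\theta^{t/k}v_q(x)+t+1\big),$$
with $K$ independent of $m$, $t$ and $x$. Let $m\to\infty$ and use (10). We obtain $a_q(t)\le K\theta^{t/k}$, so $\Lambda(q)\le k^{-1}\log\theta<0$. ∎
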